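\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sv}{\mathsf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{A Martingale Proof of the Edge Phase Transitions\\ of Bootstrapped Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie recently determined the limiting laws of the largest eigenvalue of a high-dimensional, non-spiked sample covariance matrix under the multiplier bootstrap, both unconditionally and given the data. We give a short proof. For arbitrary deterministic weights, the largest eigenvalue equals the minimum of an explicit convex function of one variable, up to a relative error $n^{-1/2+\epsilon}$. At a regular edge the error is $n^{-5/8+\epsilon}$. The reason is that this minimum, recomputed as the observations are revealed, is almost a martingale. The Fr\'echet, Gumbel, Weibull and Gaussian limits then reduce to calculations with i.i.d.\ scalars. For a fixed multiplier law, no local law is proved or cited. When the multiplier variance tends to zero with $n$, we use the known Tracy--Widom theorem for deterministic weights, as the original proof does.
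\end{abstract}

\section{Introduction}

The bootstrap \cite{Efron} imitates the sampling variability of a statistic by perturbing the data. In its multiplier form, each observation receives an independent random weight. Let the observations be $\Sigma^{1/2}\bx_1,\dots,\Sigma^{1/2}\bx_n\in\mathbb R^p$, and put $X=(\bx_1,\dots,\bx_n)$ and $D=\operatorname{diag}(\xi_1,\dots,\xi_n)$. The sample covariance matrix $S=\Sigma^{1/2}XX^*\Sigma^{1/2}$ is then replaced by
\begin{equation}\label{eq:Q}
Q=\Sigma^{1/2}XD^2X^*\Sigma^{1/2}=\Sigma^{1/2}\Big(\sum_{j=1}^n t_j\bx_j\bx_j^*\Big)\Sigma^{1/2},\qquad t_j=\xi_j^2 .
\end{equation}
We write $\lambda_1$ and $\widehat\lambda_1$ for the largest eigenvalues of $Q$ and $S$.

When $p$ is comparable to $n$, resampling distorts the top of the spectrum \cite{EKP}. Xie \cite{Xie} showed that $\lambda_1$ can have a Fr\'echet, Gumbel, Weibull, Gaussian or Tracy--Widom limit, depending on the multipliers, on $p/n$ and on $\Sigma$. The proof treats these regimes separately and rests on several local laws. This suggests a question.

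\smallskip
\emph{Is there a single estimate, with an elementary proof, from which the transitions can be read off?}
\smallskip

We review earlier work in Section \ref{sec:related} and describe our answer in Section \ref{sec:overview}.

\subsection{Summary of related work}\label{sec:related}

The limit theorems proved here are those of \cite[Section 3]{Xie}. Their unconditional versions go back to Ding, Xie, Yu and Zhou \cite{DXYZ}. The Weibull regime was found by Lee and Schnelli \cite{LS} for deformed Wigner matrices, and by Kwak, Lee and Park \cite{KLP} for the transpose of \eqref{eq:Q} with $\Sigma=I$. These proofs follow the complex resolvent down to $\operatorname{Im}z\approx n^{-1/2}$, using a weak local law, a continuity argument and fluctuation averaging. In \cite{Xie}, unbounded multipliers need a further local law, and each local law has a second version conditional on $X$. The Gaussian and Tracy--Widom regimes are deduced there from edge universality for separable covariance matrices \cite{Yang,DY}. Tracy--Widom fluctuations about a random edge have since been extended to dependent coordinates \cite{MYZ}, again through local laws.

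Our method has other sources. Adding rank-one terms one at a time goes back to Marchenko and Pastur \cite{MP}. The use of a real inverse Stieltjes transform as a soft largest eigenvalue is the barrier method of Batson, Spielman and Srivastava \cite{BSS}. It was adapted to random vectors by Srivastava and Vershynin \cite{SV} and by Chafa\"\i{} and Tikhomirov \cite{CT}, who asked whether it extends to non-white populations. The scalar description of the edge comes from \cite{SC,CH}, and is related to the additivity of the $R$-transform \cite{Voi} and to Lehner's formula \cite{Leh}. Two-sided comparisons with the free edge are known in much greater generality \cite{BCSH}, but with errors too large for our purpose. Potentials in which a free model stands in for the summands not yet fixed appear in the algorithmic works \cite{WLZ,Kat}.

\subsection{Overview of the results and of the contribution}\label{sec:overview}

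The contribution is Theorem \ref{thm:key}, which locates $\lambda_1$ for deterministic weights, and its proof. We run the barrier method without fixing the level of the barrier. At each step the level is chosen to minimize the predicted final edge. The first-order condition then gives the Frobenius norm of the resolvent exactly, and this is the quantity that a local law would be needed to bound. What remains is one Sherman--Morrison expansion and one martingale inequality.

Theorems \ref{thm:unbdd} and \ref{thm:bdd} follow by scalar arguments. They cover Theorems 3.1, 3.3, 3.6 and 3.8 of \cite{Xie} for a fixed multiplier law. The only probabilistic tools applied to $X$ are a moment bound for quadratic forms and Burkholder's inequality. The conditional statements need no separate work.

The Tracy--Widom and point-mass alternatives in \cite{Xie} can occur only if the multiplier law varies with $n$. We prove them in Theorem \ref{thm:vary}. There, and only there, we quote the Tracy--Widom theorem of \cite{Yang,DY}. A convexity argument replaces the level repulsion and eigenvector delocalization used in \cite{Xie}.

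The Weibull statement of \cite{Xie} needs a proviso, without which it is false; see Remark \ref{rem:proviso}. We do not treat the spiked model of \cite[Section 4]{Xie} or joint laws of several eigenvalues.

Section \ref{sec:model} fixes the model, Section \ref{sec:results} states the limit theorems, and Section \ref{sec:strategy} explains the method. The proofs are in Appendices \ref{app:prelim}--\ref{app:limits}.

\medskip
\noindent\textbf{Conventions.} The letters $c,C$ denote positive constants that depend only on the constants in the hypotheses, and $n$ is large. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. An event holds with high probability (w.h.p.) if its complement has probability $O(n^{-q})$ for every $q$. The notation $Z=O_\prec(a)$ means that $|Z|\le n^\epsilon a$ w.h.p.\ for every $\epsilon>0$.

\section{Model and standing assumptions}\label{sec:model}

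Fix a small constant $\tau>0$. Assumption \ref{ass:data} is in force throughout.

\begin{assumption}\label{ass:data}
The entries of $X$ are real and i.i.d., with $\E x_{ij}=0$, $\E x_{ij}^2=1/n$ and $\E|\sqrt n\,x_{ij}|^q\le C_q$ for all $q$. The ratio $\phi=p/n$ and the eigenvalues $\sigma_1\ge\dots\ge\sigma_p$ of the deterministic matrix $\Sigma$ lie in $[\tau,\tau^{-1}]$.
\end{assumption}

\begin{assumption}\label{ass:mult}
The weights $t_j=\xi_j^2$ are i.i.d.\ and independent of $X$. Their distribution function $F$ is continuous, does not depend on $n$, and satisfies one of the following.
\begin{itemize}
\item[(i-a)] $1-F(x)\sim c_1x^{-\alpha}$ as $x\to\infty$, with $\alpha>2$.
\item[(i-b)] $1-F(x)\sim e^{-\mathsf g(x)}$ as $x\to\infty$, where $\mathsf g(x)=c_2x^\beta-\log c_1$ and $0<\beta<2$.
\item[(ii)] $F$ is carried by $(0,l]$, and $1-F(x)\sim\mathfrak b\,(l-x)^{d+1}$ as $x\uparrow l$, with $d>-1$.
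\end{itemize}
Here $c_1,c_2,\mathfrak b$ are positive constants.
\end{assumption}

Let $\mu$ be a compactly supported probability measure on $[0,\infty)$ with $l_\mu:=\max\supp\mu>0$. For $z\in\mathbb C_+$, the system
\begin{equation}\label{eq:system}
m_1=\frac1n\sum_{i=1}^p\frac{\sigma_i}{-z(1+\sigma_im_2)},\qquad m_2=\int\frac{s\,d\mu(s)}{-z(1+sm_1)}
\end{equation}
has a unique solution in $\mathbb C_+^2$, which is holomorphic in $z$. The function $m_0=-p^{-1}\sum_i z^{-1}(1+\sigma_im_2)^{-1}$ is the Stieltjes transform of a probability measure $\rho_\mu$; see \cite[Section 1.1]{CH}.

For bounded multipliers take $\mu=F$, and set
\[
L_+=\max\supp\rho_F,\qquad m_+=-m_1(L_+),\qquad h_+=-L_+m_2(L_+),
\]
where the values at $L_+$ are limits from the right. The next condition is \cite[Assumption 3.5]{Xie}.

\begin{assumption}\label{ass:edge}
$\min_i|1+\sigma_im_2(L_+)|\ge\tau$.
\end{assumption}

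\section{Multiplier bootstrap in the non-spiked model}\label{sec:results}

For a continuous distribution function $\Psi$, we write $\zeta_n\Rightarrow_X\Psi$ if
\[
\sup_x\big|\P(\zeta_n\le x\mid X)-\Psi(x)\big|\to0\quad\text{in probability.}
\]
This is the conditional statement. Taking expectations gives the unconditional one, $\zeta_n\Rightarrow\Psi$.

\subsection{The effect of unbounded multipliers}

Put $\bar\sigma_k=p^{-1}\sum_i\sigma_i^k$, $\varphi=\phi\bar\sigma_1$ and $b_n=\inf\{x:1-F(x)\le1/n\}$.

\begin{theorem}\label{thm:unbdd}
Under Assumption \ref{ass:mult}(i-a),
\[
\lambda_1/(\varphi b_n)\Rightarrow_X\exp(-x^{-\alpha}),\qquad x>0 .
\]
Under Assumption \ref{ass:mult}(i-b), with $c_0=\varphi^{-1}(\E\xi^2)\,\bar\sigma_2/\bar\sigma_1$,
\[
\mathsf g'(b_n)\big(\varphi^{-1}\lambda_1-b_n-c_0\big)\Rightarrow_X\exp(-e^{-x}).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorems 3.1 and 3.3]{Xie}. The formula for $\mathsf g$ in Theorem 3.1 there has a misprint. Ours agrees with the definition in \cite[Remark 2.3]{Xie}.
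\end{remark}

\subsection{The effect of bounded multipliers}

For $d>1$ define
\begin{gather*}
\mathsf s_1=\int\frac{l^2s^2}{(l-s)^2}\,dF(s),\qquad \mathsf s_2=\int\frac{ls}{l-s}\,dF(s),\\
\mathsf s_3=\frac1p\sum_i\frac{\sigma_i^2\mathsf s_1}{(L_+-\sigma_i\mathsf s_2)^2},\qquad \mathsf s_4=\frac1n\sum_i\frac{\sigma_i}{(L_+-\sigma_i\mathsf s_2)^2}.
\end{gather*}
For all $d$, let
\[
\sv=\left(\frac{\sum_i\sigma_i^2(L_+-\sigma_ih_+)^{-2}}{\sum_i\sigma_i(L_+-\sigma_ih_+)^{-2}}\right)^2\Var\Big(\frac{\xi^2}{1-m_+\xi^2}\Big).
\]
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:bdd}
Suppose that Assumptions \ref{ass:mult}(ii) and \ref{ass:edge} hold.
\begin{enumerate}
\item[(1)] If $d>1$, $\phi\mathsf s_3\le1-\tau$ and $L_+>\sigma_1\mathsf s_2$, then
\[
\frac{l^2\mathsf s_4(\mathfrak bn)^{1/(d+1)}}{1-\phi\mathsf s_3}\,(\lambda_1-L_+)\Rightarrow_X\exp(-|x|^{d+1}),\qquad x\le0 .
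\]
\item[(2)] If $d>1$, and either $\phi\mathsf s_3\ge1+\tau$ or $L_+\le\sigma_1\mathsf s_2$, then $\sv\asymp1$ and
\begin{equation}\label{eq:clt}
\sqrt{n/\sv}\,(\lambda_1-L_+)\Rightarrow_X\Phi .
\end{equation}
\item[(3)] If $-1<d\le1$, then $\sv\asymp1$ and \eqref{eq:clt} holds.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:proviso}
As in the proofs in \cite{Xie}, the inequalities between $\phi\mathsf s_3$ and $1$ are required to hold uniformly in $n$. The proviso $L_+>\sigma_1\mathsf s_2$ in (1) is not printed there, but it cannot be dropped. Take $\Sigma=I$. By Lemma \ref{lem:edge},
\[
L_+=\min_{0<m\le1/l}\Big\{\frac\phi m+\E\frac{\xi^2}{1-m\xi^2}\Big\}\longrightarrow\E\xi^2<\mathsf s_2\qquad(\phi\downarrow0).
\]
For a small fixed $\phi$, Assumption \ref{ass:edge} holds and $\phi\mathsf s_3=\phi\mathsf s_1/(L_+-\mathsf s_2)^2<1$. Yet the limit is Gaussian, by (2). So the theorem also identifies the limit in the case that the proviso removes.
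\end{remark}

Part (3) shows that the alternatives with $\sv\to0$ in \cite[Theorems 3.6(3) and 3.8(3)]{Xie} are empty for a fixed law. To include them we let $F$ vary with $n$. We then assume the bound $1-lm_+\ge\tau$ directly. It is automatic in parts (2) and (3) above, and it is the consequence of the tail condition on which the argument of \cite{Xie} for these regimes relies; see Lemma A.6(b) there.

If $\rho_\mu$ has a square-root right edge $E$, define $\gamma(\mu)$ by requiring the density of $\phi\rho_\mu$ to be asymptotic to $\pi^{-1}\gamma(\mu)^{3/2}\sqrt{E-x}$. The factor $\phi$ is the normalization that goes with the scale $n^{2/3}$. Put $\gamma=\gamma(F)$, $\gamma_0=\gamma(\delta_1)$ and $E_+=\max\supp\rho_{\delta_1}$. Let TW be the type-1 Tracy--Widom law.

\begin{theorem}\label{thm:vary}
Let the $t_j$ be i.i.d.\ and independent of $X$, with a law $F$ that may depend on $n$. Suppose that $l=\max\supp F\in[\tau,\tau^{-1}]$, that $1-lm_+\ge\tau$, and that Assumption \ref{ass:edge} holds. Let the law of $\sqrt n\,x_{11}$ be fixed. Then $\sv\asymp\Var(\xi^2)$, and the following hold.
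\begin{enumerate}
\item[(1)] If $n^{1/3}\sv\to\infty$, then \eqref{eq:clt} holds.
\item[(2)] If $n^{1/3}\sv\to0$, then $\gamma n^{2/3}(\lambda_1-L_+)\Rightarrow\mathrm{TW}$.
\item[(3)] If $n^{2/3}\sv\to0$, then for every $x$, in probability,
\[
\P\big(\gamma n^{2/3}(\lambda_1-L_+)\le x\mid X\big)-\mathbf 1\big(\gamma_0n^{2/3}(\widehat\lambda_1-E_+)\le x\big)\to0 .
\]
\end{enumerate}
\end{theorem}

The conditions on $\sv$ are slightly weaker than those in \cite{Xie}, which ask for an extra power of $n$.

\section{Strategy of the proof}\label{sec:strategy}

For $m>0$ and $h\ge0$, let $\Theta(m,h)$ be the unique $z>\sigma_1h$ such that
\begin{equation}\label{eq:Theta}
\frac1n\sum_{i=1}^p\frac{\sigma_i}{z-\sigma_ih}=m .
\end{equation}
For $0<m\le1/l_\mu$ put
\[
h_\mu(m)=\int\frac{s\,d\mu(s)}{1-sm},\qquad \theta_\mu(m)=\Theta(m,h_\mu(m)),\qquad \cE(\mu)=\min_{0<m\le1/l_\mu}\theta_\mu(m),
\]
allowing the value $+\infty$ at $m=1/l_\mu$. The function $\theta_\mu$ is strictly convex, and we denote its minimizer by $m_\mu$. We call $\mu$ \emph{regular} if, for some constant $c>0$,
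\begin{equation}\label{eq:regular}
c\le l_\mu\le c^{-1},\qquad 1-l_\mu m_\mu\ge c,\qquad \cE(\mu)-\sigma_1h_\mu(m_\mu)\ge c .
\end{equation}

\begin{theorem}\label{thm:key}
Let $t_1,\dots,t_n\ge0$ be deterministic and not all zero, and let $\mu=n^{-1}\sum_j\delta_{t_j}$. Uniformly in the weights:
\begin{enumerate}
\item[(a)] $\lambda_1=\cE(\mu)+O_\prec(l_\mu n^{-1/2})$;
\item[(b)] if $\mu$ is regular, then $\lambda_1=\cE(\mu)+O_\prec(n^{-5/8})$.
\end{enumerate}
\end{theorem}

Part (a) needs no separation of the weights and no condition on the edge. Its exponent is optimal, as a single nonzero weight shows.

The phase diagram is now a question about the position of $m_\mu$ when $\mu$ is the empirical law of the $t_j$. If $m_\mu$ is pressed against the endpoint $1/\max_jt_j$, then $\cE(\mu)$ is asymptotically affine in $\max_jt_j$, and an extreme value law appears. If $m_\mu$ stays away from the endpoint, then $\cE(\mu)$ is a smooth function of an average, and the limit is Gaussian.

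To prove Theorem \ref{thm:key} we study $A+\sum_jt_j\bx_j\bx_j^*$ with $A=-\cE(\mu)\Sigma^{-1}$. Once $k$ columns have been added, free probability predicts a value $V_k$ for the final largest eigenvalue. The first prediction $V_0$ is deterministic, and the last one $V_n$ is close to the true value. We show that $V_k$ is a martingale up to summable errors.

\appendix

\section{Preliminary results}\label{app:prelim}

\subsection{The function $\Theta$}\label{sec:Theta}

The epigraph of $\Theta$ is the set where $z>\sigma_1h$ and the left side of \eqref{eq:Theta} is at most $m$. This set is convex, so $\Theta$ is convex. With $\varsigma_k=\sum_i\sigma_i^k(\Theta-\sigma_ih)^{-2}$, implicit differentiation gives
\begin{equation}\label{eq:deriv}
\partial_m\Theta=-n/\varsigma_1,\qquad\partial_h\Theta=\varsigma_2/\varsigma_1\in[\sigma_p,\sigma_1].
\end{equation}
Hence $\theta_\mu'=(h_\mu'\varsigma_2-n)/\varsigma_1$ and $\theta_\mu''\ge\sigma_ph_\mu''>0$. At the minimizer,
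\begin{equation}\label{eq:foc}
h_\mu'(m_\mu)\,\varsigma_2\le n,\qquad\text{with equality if }m_\mu<1/l_\mu .
\end{equation}

Multiplying \eqref{eq:Theta} by $\Theta$ gives $\Theta=\varphi/m+h\langle\sigma\rangle$. Here $\langle\sigma\rangle$ is the mean of the $\sigma_i$ with weights proportional to $\sigma_i(1-\sigma_ih/\Theta)^{-1}$. The last factor increases with $\sigma_i$, and equals $1+O(hm)$ when $hm$ is small. Therefore
\begin{equation}\label{eq:expand}
0\le\Theta(m,h)-\varphi/m-h\,\bar\sigma_2/\bar\sigma_1\le Ch\min(1,hm).
\end{equation}

Suppose that $l_\mu\asymp1$. Testing with $m=1/(2l_\mu)$ and using \eqref{eq:expand}, we get $\cE(\mu)\asymp1$, $m_\mu\asymp1$ and $h_\mu(m_\mu)=O(1)$. Suppose also that the last condition in \eqref{eq:regular} holds. Then $\varsigma_1\asymp\varsigma_2\asymp n$ in a neighbourhood of $(m_\mu,h_\mu(m_\mu))$ of constant radius, and the derivatives of $\Theta$ of each fixed order are bounded there. Finally, if $\mu$ is regular, \eqref{eq:foc} gives $h_\mu'(m_\mu)\asymp1$. Thus
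\begin{equation}\label{eq:curv}
\int s^2\,d\mu\ge c,\qquad\text{and}\qquad h_\mu''\asymp\theta_\mu''\asymp1\ \text{ near }m_\mu .
\end{equation}

\subsection{The edge and its perturbation}

The next lemma is the case of the support criterion of \cite{SC,CH} that we need.

\begin{lemma}\label{lem:edge}
We have $\max\supp\rho_\mu=\cE(\mu)$. As $z\downarrow\cE(\mu)$, $-m_1(z)\to m_\mu$ and $-zm_2(z)\to h_\mu(m_\mu)$.
\end{lemma}

\begin{proof}
Write $\cE=\cE(\mu)$ and $M=-m_1$. The system \eqref{eq:system} says that $-zm_2=h_\mu(M)$ and that \eqref{eq:Theta} holds with $(m,h)=(M,h_\mu(M))$. It implies
\begin{equation}\label{eq:m0}
Mh_\mu(M)=-\phi(1+zm_0),\qquad 0<\operatorname{Im}m_1\le\phi\sigma_1\operatorname{Im}m_0 .
\end{equation}
On $(0,m_\mu)$ we have $\theta_\mu'<0$, so $\theta_\mu$ has an analytic inverse $M_0$ on $(\cE,\infty)$. The functions $-M_0(z)$ and $-h_\mu(M_0(z))/z$ solve \eqref{eq:system} and have positive derivatives. They therefore take values in $\mathbb C_+$ just above the axis, and equal $m_1,m_2$ by uniqueness. This proves the two limits and shows that $\rho_\mu((\cE,\infty))=0$.

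Suppose that $\cE\notin\supp\rho_\mu$. By \eqref{eq:m0} and reflection, $M$ is real analytic near $\cE$. Also $M'(\cE)<0$, because $m_1$ preserves $\mathbb C_+$. By \eqref{eq:m0} again, $h_\mu$ continues analytically through $m_\mu$ with real values. Stieltjes inversion gives $1/m_\mu\notin\supp\mu$. Hence $m_\mu<1/l_\mu$ and $\theta_\mu'(m_\mu)=0$. This contradicts the derivative of $\theta_\mu(M(z))=z$ at $z=\cE$.
\end{proof}

In particular, $L_+=\cE(F)$, $m_+=m_F$ and $h_+=h_F(m_F)$. Assumption \ref{ass:edge} gives $L_+-\sigma_1h_+\ge\tau L_+$, which is the last condition in \eqref{eq:regular}. For regular $\mu$, inverting $\theta_\mu$ near its minimum and using the first identity in \eqref{eq:m0} gives
\begin{equation}\label{eq:gamma}
\gamma(\mu)^3=\frac{2\,\{h_\mu(m_\mu)+m_\mu h_\mu'(m_\mu)\}^2}{\cE(\mu)^2\,\theta_\mu''(m_\mu)}\asymp1 .
\end{equation}

\begin{lemma}\label{lem:perturb}
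Let $\mu$ be regular, let $c_*>0$ be a sufficiently small constant, and put $I=[m_\mu-c_*,m_\mu+c_*]$. Let $\nu$ be a probability measure on $[0,l_\mu+c_*]$.
\begin{enumerate}
\item[(a)] If $\Delta=\|h_\nu-h_\mu\|_{C^2(I)}$ is small enough, then $\nu$ is regular, $\gamma(\nu)=\gamma(\mu)+O(\Delta)$, and
\[
\cE(\nu)=\cE(\mu)+\frac{\varsigma_2}{\varsigma_1}\,(h_\nu-h_\mu)(m_\mu)+O(\Delta^2),
\]
where $\varsigma_1,\varsigma_2$ are evaluated at $(m_\mu,h_\mu(m_\mu))$.
\item[(b)] If $\widehat\nu$ is the empirical law of $n$ independent samples from $\nu$, then $\|h_{\widehat\nu}-h_\nu\|_{C^2(I)}=O_\P(\sqrt{\Var(\nu)/n})$.
\item[(c)] For $a\in[0,l_\mu]$, we have $\|h_\nu-h_{\delta_a}\|_{C^2(I)}\le C|\int(s-a)\,d\nu|+C\int(s-a)^2\,d\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\theta_\nu-\theta_\mu\|_{C^2(I)}=O(\Delta)$. By \eqref{eq:curv} and convexity, $m_\nu=m_\mu+O(\Delta)$ and $\cE(\nu)=\theta_\nu(m_\mu)+O(\Delta^2)$. Now (a) follows from \eqref{eq:deriv}, \eqref{eq:regular} and \eqref{eq:gamma}.

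The function $s/(1-sm)$ has bounded derivatives of each order on $[0,l_\mu+c_*]\times I$. Taylor's formula in $s$ gives (c). The first four $m$-derivatives, of orders $0$ to $3$, are Lipschitz in $s$. So the corresponding derivatives of $h_{\widehat\nu}-h_\nu$ are centered with variance $O(\Var(\nu)/n)$ at each $m$. Use $\sup_I|f|\le C\int_I(|f|+|f'|)$ to get (b).
\end{proof}

\subsection{Conditioning on the data}

\begin{lemma}\label{lem:cond}
Let $\zeta_n=\zeta_n'+o_\P(1)$, where $\zeta_n'$ is a function of $D$ and $\zeta_n'\Rightarrow\Psi$ with $\Psi$ continuous. Then $\zeta_n\Rightarrow_X\Psi$.
\end{lemma}

\begin{proof}
Since $D$ and $X$ are independent, $\sup_x|\P(\zeta_n\le x\mid X)-\Psi(x)|$ is at most
\[
\P(|\zeta_n-\zeta_n'|>\epsilon\mid X)+\sup_x|\P(\zeta_n'\le x)-\Psi(x)|+\sup_x|\Psi(x+\epsilon)-\Psi(x)| .
\]
The first term has expectation $o(1)$. Let $n\to\infty$ and then $\epsilon\to0$.
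\end{proof}

\section{Location of the largest eigenvalue: proof of Theorem \ref{thm:key}}\label{app:key}

We use two classical inequalities, valid for $q\ge2$. If $y=\sqrt n\,\bx_1$ and $M$ is deterministic, then
\begin{equation}\label{eq:quad}
\|y^*My-\tr M\|_{L^q}\le C_q\|M\|_F
\end{equation}
by \cite[Lemma B.26]{BS}. Martingale differences $d_k$ satisfy $\|\sum_kd_k\|_{L^q}^2\le C_q\sum_k\|d_k\|_{L^q}^2$, by Burkholder's inequality \cite{Bur}.

\subsection{An additive statement and its potential}

For a symmetric $p\times p$ matrix $H$ and $m>0$, let $U_H(m)$ be the unique $u>\lmax(H)$ with $n^{-1}\tr(u-H)^{-1}=m$. This function is strictly convex in $m$ and increasing in $H$, and $U_{H+sI}=U_H+s$. With $R=(U_H(m)-H)^{-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Uprime}
0<-U_H'(m)=n/\|R\|_F^2\le\phi/m^2 .
\end{equation}

\begin{proposition}\label{prop:add}
Let $A$ be a deterministic symmetric matrix, let $T>0$, and let $t_1,\dots,t_n\in[0,T]$ be deterministic. Put
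\[
H=A+\sum_{j=1}^nt_j\bx_j\bx_j^*,\qquad W=\inf_{0<m<1/T}\Big\{U_A(m)+\frac1n\sum_{j=1}^n\frac{t_j}{1-t_jm}\Big\}.
\]
Uniformly in $A$, $T$ and the weights:
\begin{enumerate}
\item[(a)] $U_H(1/T)=W+O_\prec(Tn^{-1/2})$;
\item[(b)] if $T=\max_jt_j$, then $\lmax(H)=W+O_\prec(Tn^{-1/2})$.
\end{enumerate}
\end{proposition}

By scaling we take $T=1$. Since the columns are exchangeable, we may assume $t_1\le\dots\le t_n$. Fix a small $\epsilon>0$, and put $K=n^\epsilon$ and $N=\lceil K^{10}\rceil$. Append $N$ auxiliary weights $t_{n+1}=\dots=t_{n+N}=1$, which are never attached to a column. For $0\le k\le n$ define
\[
H_k=A+\sum_{j\le k}t_j\bx_j\bx_j^*,\qquad h_k(m)=\frac1n\sum_{j=k+1}^{n+N}\frac{t_j}{1-t_jm},\qquad V_k=\min_{0<m<1}\{U_{H_k}(m)+h_k(m)\}.
\]
The function being minimized is strictly convex and diverges at both endpoints, so it has a unique interior minimizer.

Fix $1\le k\le n$, and let $m$ be the minimizer for $V_{k-1}$. Set
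\[
u=U_{H_{k-1}}(m),\quad R=(u-H_{k-1})^{-1},\quad r=\frac1{\|R\|_F},\quad B=rR,\quad a_j=\frac{t_j}{nr(1-t_jm)}\quad(j\ge k).
\]
Also put $a=a_k$ and $\omega=\|B\|+a_{n+N}$. All these quantities depend only on $\bx_1,\dots,\bx_{k-1}$.

By \eqref{eq:Uprime}, the first-order condition is $nr^2=-U_{H_{k-1}}'(m)=h_{k-1}'(m)$. Equivalently,
\begin{equation}\label{eq:norm}
\tr B^2=\sum_{j\ge k}a_j^2=1 .
\end{equation}
The $a_j$ are nondecreasing in $j$, so
\begin{equation}\label{eq:small}
a\le(n+N-k+1)^{-1/2}\le K^{-5},\qquad a\le\omega\le2,\qquad r\le Cn^{-1/2}.
\end{equation}
For the last bound, use $nr^2\le\phi/m^2$ if $m\ge1/2$, and $nr^2=h'_{k-1}(m)\le8$ if $m<1/2$.

\subsection{Adding one column}

Let $y=\sqrt n\,\bx_k$, and put
\[
e_1=y^*By-\tr B,\qquad e_2=y^*B^2y-1,\qquad \Xi=ae_2+a^2e_1 .
\]
Let $\Omega_k$ be the event that $|y^*B^iy-\tr B^i|\le K\|B^i\|_F$ for $i=1,2,3$. By \eqref{eq:quad}, all the $\Omega_k$ hold simultaneously w.h.p.

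\begin{lemma}\label{lem:step}
On $\Omega_k$ we have $|V_k-V_{k-1}-r\Xi|\le CK^4a^2r\omega$.
\end{lemma}

\begin{proof}
The case $t_k=0$ is trivial, so let $a>0$. Put $\eta=\tr B^3$, and note that $\eta\le\|B\|\le\min(1,\omega)$. On $\Omega_k$,
\[
|e_1|\le K,\qquad|e_2|\le K\|B\|,\qquad y^*B^3y\le2K\eta .
\]
Let $G_k(z)=n^{-1}\tr(z-H_k)^{-1}$. Then $V_k$ is the minimum of the convex function $f(z)=z+h_k(G_k(z))$ on the half-line $z>U_{H_k}(1)$. We expand $f$ at $z=u+rw$.

\emph{The resolvent.} For $z>\lmax(H_{k-1})$, put $B_w=r(z-H_{k-1})^{-1}=B(I+wB)^{-1}$. Since $\tr B=nrm$,
\begin{equation}\label{eq:denom}
1-t_k\bx_k^*(z-H_{k-1})^{-1}\bx_k=(1-t_km)\big\{1-a(y^*B_wy-\tr B)\big\}.
\end{equation}
This quantity is positive exactly when $z>\lmax(H_k)$. Now let $|w|\le1/4$. Then
\begin{gather*}
y^*B_wy-\tr B=e_1+O(K|w|),\qquad y^*B_w^2y=1+e_2+O(K\eta|w|),\\
\tr B_w-\tr B=-w+\eta_ww^2,\qquad \eta_w=\tr B^3(I+wB)^{-1}\in[\tfrac45\eta,\tfrac43\eta].
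\end{gather*}
Since $Ka\to0$, \eqref{eq:denom} is positive. The Sherman--Morrison formula gives
\[
g:=nr\,(G_k(z)-m)=\tr B_w-\tr B+\frac{a\,y^*B_w^2y}{1-a(y^*B_wy-\tr B)} .
\]
Expand the denominator to first order, and use $|e_1e_2|\le K^2\omega$ and $a\le\omega$. We obtain
\begin{equation}\label{eq:g}
g+w=a+\Xi+\eta_ww^2+O(\mathcal R),\qquad \mathcal R=K^3a^2\omega+Ka\eta|w|+K^2a^2|w| .
\end{equation}
In particular $|g+w|\le|w|/3+CKa$. Hence
\begin{equation}\label{eq:gsize}
|g|\le\tfrac12,\qquad |g|\le2|w|+CKa,\qquad g^2\ge\tfrac15w^2-CK^2a^2 .
\end{equation}

\emph{The remaining weights.} We have $1-t_jG_k(z)=(1-t_jm)(1-a_jg)>0$, so $z$ is in the domain of $f$. By \eqref{eq:norm},
\[
\frac{f(z)-V_{k-1}}r=w+\sum_{j>k}\frac{a_j}{1-a_jg}-\sum_{j\ge k}a_j=w-a+(1-a^2)g+\Gamma g^2,\qquad\Gamma=\sum_{j>k}\frac{a_j^3}{1-a_jg}.
\]
Since $a\le a_j\le\omega$, \eqref{eq:norm} also gives $a/2\le\Gamma\le2\omega$. Insert \eqref{eq:g}, and note that $a^2g=O(\mathcal R)$. The terms $w$ and $a$ cancel, leaving
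\begin{equation}\label{eq:f}
\frac{f(z)-V_{k-1}}r-\Xi=\eta_ww^2+\Gamma g^2+O(\mathcal R).
\end{equation}

\emph{The minimum.} At $w=0$, the right side of \eqref{eq:f} is at most $CK^3a^2\omega$. For general $w$, use \eqref{eq:gsize} together with
\[
CKa\eta|w|\le\tfrac45\eta w^2+C'K^2a^2\eta,\qquad CK^2a^2|w|\le\tfrac1{20}aw^2+C'K^4a^3 .
\]
The right side of \eqref{eq:f} is then at least $\frac1{20}aw^2-CK^4a^2\omega$. Since $K^4a\to0$, $f$ is larger at $w=\pm1/4$ than at $w=0$. By convexity its minimum is attained in $|w|<1/4$, and the two bounds prove the lemma.
\end{proof}

\subsection{Summing the increments}

Write $r_k,\omega_k,\Xi_k$ for the values of $r,\omega,\Xi$ at step $k$.

\begin{lemma}\label{lem:sum}
Let $\Lambda$ be deterministic, and suppose that $\max_kr_k\omega_k\le\Lambda$ w.h.p. Then $|V_n-V_0|\le CN\Lambda$ w.h.p. If $t_n=1$, then also $|\lmax(H)-V_0|\le CN\Lambda$ w.h.p.
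\end{lemma}

\begin{proof}
The variables $r_k\Xi_k\mathbf 1(r_k\omega_k\le\Lambda)$ are martingale differences. By \eqref{eq:quad} and \eqref{eq:small}, their $L^q$ norms are at most $C_q\Lambda(n+N-k+1)^{-1/2}$. Since $\sum_k(n+N-k+1)^{-1}\le C\log n$, their sum is $O_\prec(\Lambda)$. The errors in Lemma \ref{lem:step} add up to at most $CK^4\Lambda\log n$. This proves the first claim.

Let $t_n=1$. Clearly $\lmax(H)<V_n$. For the lower bound, consider step $k=n$ on $\Omega_n$. All the $a_j$ equal $a=(N+1)^{-1/2}$, so $V_{n-1}=u+r/a$. Take $w=-2/a$, and suppose that $z=u+rw>\lmax(H)$. Then $I+wB$ is positive definite, so $\|B\|<a/2$ and $B_w\succeq B+|w|B^2$. Consequently
\[
a(y^*B_wy-\tr B)\ge ae_1+2(1+e_2)\ge2-2Ka>1,
\]
which contradicts the positivity of \eqref{eq:denom}. Hence $\lmax(H)\ge V_{n-1}-3r/a$. Finally, $r/a=(N+1)ra\le(N+1)\Lambda$, and $|V_n-V_{n-1}|\le\Lambda$ by Lemma \ref{lem:step}.
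\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:add}]
By \eqref{eq:small}, Lemma \ref{lem:sum} applies with $\Lambda=Cn^{-1/2}$. It remains to remove the auxiliary weights. Put $\delta=\sqrt{N/n}$. Given $m\in(0,1)$, define $m'$ by $1/m'=1/m+\delta$. Passing from $m$ to $m'$ raises any $U_H$ by at most $\phi\delta$, by \eqref{eq:Uprime}, and does not raise any $t_j/(1-t_jm)$. At $m'$ the auxiliary weights contribute
\[
\frac N{n(1-m')}\le\delta^2(1+1/\delta)\le2\delta .
\]
Therefore $V_0=W+O(\delta)$ and $V_n=U_H(1)+O(\delta)$. Since $\epsilon$ is arbitrary, both claims follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}(a)}

Write $\cE=\cE(\mu)$, and take $A=-\cE\Sigma^{-1}$ and $T=l_\mu$. By \eqref{eq:Theta}, $U_{-z\Sigma^{-1}}(m)=-h$ when $z=\Theta(m,h)$. Monotonicity of $U$ in the matrix gives
\[
0\le\psi(m):=U_A(m)+h_\mu(m)\le(\theta_\mu(m)-\cE)/\sigma_p .
\]
Thus $W=\psi(m_\mu)=0$. The matrix $XD^2X^*-\lambda_1\Sigma^{-1}=\Sigma^{-1/2}(Q-\lambda_1)\Sigma^{-1/2}$ has largest eigenvalue $0$, and it differs from $H$ by $(\lambda_1-\cE)\Sigma^{-1}$. Hence
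\begin{equation}\label{eq:transfer}
|\lambda_1-\cE|\le\sigma_1|\lmax(H)| .
\end{equation}
Proposition \ref{prop:add}(b) finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:key}(b)}

Rescale so that $l_\mu=1$, and keep $A$ and $\psi$ as above. We have $0\le V_0\le N/(n(1-m_\mu))\le CN/n$. By Lemma \ref{lem:sum} and \eqref{eq:transfer}, it suffices to show that
\begin{equation}\label{eq:goal}
\max_kr_k\omega_k\le CKn^{-5/8}\quad\text{w.h.p.}
\end{equation}

Regularity gives $U_A(m_\mu)-\lmax(A)=\cE/\sigma_1-h_\mu(m_\mu)\ge c$. Also $U_A''\le2(U_A')^2/(U_A-\lmax(A))$, by differentiating \eqref{eq:Uprime}. So there is a constant $c_*>0$ such that, on $J=[m_\mu-3c_*,m_\mu+3c_*]$, the functions $U_A$ and $t_j/(1-t_jm)$ have bounded first and second derivatives. Moreover $\psi''\ge c$ on $J$, by \eqref{eq:curv}.

Fix $k$, and put
\[
U=U_{H_{k-1}},\qquad\overline U(m)=U_A(m)+\frac1n\sum_{j<k}\frac{t_j}{1-t_jm},\qquad\widetilde U(m)=\inf_{m'<m}\overline U(m'),\qquad\delta=Kn^{-1/2}.
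\]
Apply Proposition \ref{prop:add}(a) with the weights $t_1,\dots,t_{k-1},0,\dots,0$ and $T=1/m$. It gives $|U(m)-\widetilde U(m)|\le\delta$ w.h.p.\ for each $m\in J$. Both functions are Lipschitz on $J$. By a union bound over a grid, $|U-\widetilde U|\le2\delta$ on $J$ for all $k$, w.h.p. We work on this event.

The function $U$ is convex, and $\widetilde U'=\min(\overline U',0)$ is Lipschitz on $J$. Comparing difference quotients with step $\pm\sqrt\delta$ gives
\begin{equation}\label{eq:slope}
U'=\min(\overline U',0)+O(\sqrt\delta)\qquad\text{on }[m_\mu-2c_*,m_\mu+2c_*].
\end{equation}
Since $\overline U'+h_{k-1}'=\psi'+O(N/n)$, on the same interval we have
\begin{equation}\label{eq:slope2}
U'+h_{k-1}'=\min(\psi',h_{k-1}')+O(\sqrt\delta).
\end{equation}

Let $m$ be the minimizer for $V_{k-1}$, and put $\chi=nr^2=-U'(m)$, so that $\chi\le C$. The right side of \eqref{eq:slope2} is negative at $m_\mu-c_*$, so $m>m_\mu-c_*$. Suppose that $m\ge m_\mu+c_*$. At the point $m_\mu+c_*$ we then have $U'+h_{k-1}'\le0$ and $\psi'\ge c$. This forces $h_{k-1}'=O(\sqrt\delta)$, and hence $\overline U'>0$, at that point. By \eqref{eq:slope} and convexity, $\chi\le-U'(m_\mu+c_*)=O(\sqrt\delta)$. For a large constant $C_1$, only two cases remain.

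\emph{Case 1: $\chi\le C_1\sqrt\delta$.} Then $r\omega\le2\sqrt{\chi/n}\le C\delta^{1/4}n^{-1/2}\le CKn^{-5/8}$.

\emph{Case 2: $\chi>C_1\sqrt\delta$ and $|m-m_\mu|<c_*$.} By \eqref{eq:slope}, $-U'\ge\chi/2$ on $[m,m+c\chi]$ for a small constant $c$. Thus
\[
\|R\|^{-1}=u-\lmax(H_{k-1})\ge U(m)-U(m+c\chi)\ge c\chi^2/2 .
\]
It follows that
\[
r\omega=r^2\|R\|+\frac1{n(1-m)}\le\frac C{n\chi}\le Cn^{-3/4}.
\]
This proves \eqref{eq:goal}.\qed

\section{Proofs of the results of Section \ref{sec:results}}\label{app:limits}

Let $\widehat\mu=n^{-1}\sum_j\delta_{t_j}$, $\widehat h=h_{\widehat\mu}$ and $T=\max_jt_j$. Theorem \ref{thm:key} is uniform in the weights, so it applies conditionally on $D$. From $\P(T\le x)=F(x)^n$ we get the classical limits in the three cases of Assumption \ref{ass:mult}:
\begin{equation}\label{eq:evt}
\begin{gathered}
T/b_n\Rightarrow\exp(-x^{-\alpha}),\qquad \mathsf g'(b_n)(T-b_n)\Rightarrow\exp(-e^{-x}),\\
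(\mathfrak bn)^{1/(d+1)}(T-l)\Rightarrow\exp(-|x|^{d+1}).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:unbdd}}

Let $\bar t_n=n^{-1}\sum_jt_j$. For $1/m=T+\delta$ with $\delta>0$,
\[
\widehat h(m)=\bar t_n+\frac1n\sum_j\frac{t_j^2}{T+\delta-t_j}.
\]
By \eqref{eq:expand}, $\cE(\widehat\mu)\ge\varphi T+\bar t_n\bar\sigma_2/\bar\sigma_1$. Each choice of $\delta$ gives an upper bound.

In case (i-a), take $\delta=1$. Since $\E t_1^2<\infty$, we get $\widehat h(m)=O_\P(1)$, and so $\cE(\widehat\mu)=\varphi T+O_\P(1)$. Theorem \ref{thm:key}(a) gives $\lambda_1/(\varphi b_n)=T/b_n+o_\P(1)$.

In case (i-b), take $\delta=1/T$. Treating $t_j\le T/2$ and $t_j>T/2$ separately, we find
\[
\frac{t_j^2}{T+\delta-t_j}\le\frac{2t_j^2+4t_j^4}T .
\]
Here $T/b_n\to1$ in probability and $b_n\asymp(\log n)^{1/\beta}$. Hence $\widehat h(m)=\E\xi^2+O_\P(1/b_n)$. Now \eqref{eq:expand} and Theorem \ref{thm:key}(a) give
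\[
\varphi^{-1}\lambda_1=T+c_0+O_\P(1/b_n).
\]
The error is negligible, because $\mathsf g'(b_n)/b_n\asymp b_n^{\beta-2}\to0$.

In both cases, \eqref{eq:evt} and Lemma \ref{lem:cond} complete the proof.\qed

\subsection{Proof of Theorem \ref{thm:bdd}}

Put $Y_j=t_j/(1-m_+t_j)$. Note that $h_F(1/l)=\mathsf s_2$ and $h_F'(1/l)=\mathsf s_1$, and that $h_F'(1/l)$ is finite exactly when $d>1$.

\emph{Part (1).} Suppose that $m_+<1/l$. Since $h_+\le\mathsf s_2<L_+/\sigma_1$, the equality in \eqref{eq:foc} gives
\[
1=\frac{h_F'(m_+)}n\sum_i\frac{\sigma_i^2}{(L_+-\sigma_ih_+)^2}\le\phi\mathsf s_3,
\]
a contradiction. So $m_+=1/l$, $L_+=\Theta(1/l,\mathsf s_2)$, $\E Y_j=\mathsf s_2$ and $\E Y_j^2=\mathsf s_1$. By \eqref{eq:deriv}, at the point $(1/l,\mathsf s_2)$,
\[
\partial_m\Theta+\mathsf s_1\partial_h\Theta=-\kappa,\qquad\kappa:=(1-\phi\mathsf s_3)/\mathsf s_4\asymp1 .
\]
By Section \ref{sec:Theta}, the second derivatives of $\Theta$ are bounded near this point.

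Let $\Delta=1/T-1/l=1/\max_jY_j$. By \eqref{eq:evt} and $d>1$, we have $\Delta=o_\P(1)$ and $n^{-1/2+\epsilon}/\Delta=o_\P(1)$ for small $\epsilon>0$. For $0\le x<\Delta$,
\begin{equation}\label{eq:hhat}
\widehat h(1/l+x)=\frac1n\sum_jY_j+\frac xn\sum_j\frac{Y_j^2}{1-xY_j}.
\end{equation}
At $x=0$ this gives $\widehat h(1/l)=\mathsf s_2+O_\P(n^{-1/2})$ and $\widehat h'(1/l)=\mathsf s_1+o_\P(1)$. The convex function $\theta_{\widehat\mu}$ lies above its tangent at $1/l$, and its domain ends at $1/l+\Delta$. Therefore
\[
\cE(\widehat\mu)\ge L_+-\kappa\Delta-o_\P(\Delta).
\]

For the upper bound, take $x=s\Delta$ with $s\in(0,1)$ fixed. The factors $(1-xY_j)^{-1}$ are at most $1/(1-s)$, and they tend to $1$ uniformly over bounded values of $Y_j$. By truncation and the law of large numbers, \eqref{eq:hhat} equals $\mathsf s_2+\mathsf s_1x+o_\P(\Delta)$. So $\cE(\widehat\mu)\le L_+-\kappa s\Delta+o_\P(\Delta)$. Letting $s\uparrow1$ and applying Theorem \ref{thm:key}(a), we obtain
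\[
\lambda_1-L_+=-\kappa\Delta(1+o_\P(1))=\kappa l^{-2}(T-l)(1+o_\P(1)).
\]
Now use \eqref{eq:evt} and Lemma \ref{lem:cond}.

\emph{Parts (2) and (3).} We first show that $F$ is regular. Only $1-lm_+\ge c$ is in question, so suppose that $m_+\to1/l$ along a subsequence. By \eqref{eq:foc}, $h_F'(m_+)\le n/\varsigma_2\le C$. If $d\le1$, this is impossible. If $d>1$, then $h_+\to\mathsf s_2$ and $h_F'(m_+)\to\mathsf s_1$. Assumption \ref{ass:edge} and \eqref{eq:foc} then give $L_+-\sigma_1\mathsf s_2\ge c$ and $\phi\mathsf s_3\le1+o(1)$, against the hypothesis of (2).

Regularity makes $s\mapsto s/(1-m_+s)$ bi-Lipschitz on $[0,l]$. Hence $\sv\asymp\Var(\xi^2)$, which is a positive constant here. By Lemma \ref{lem:perturb}(a,b), $\widehat\mu$ is regular with probability $1-o(1)$, and
\begin{equation}\label{eq:lin}
\cE(\widehat\mu)-L_+=\frac{\varsigma_2}{\varsigma_1}\cdot\frac1n\sum_j(Y_j-\E Y_j)+O_\P(\sv/n).
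\end{equation}
The first term has variance $\sv/n$ and the $Y_j$ are bounded. By Lindeberg's theorem,
\begin{equation}\label{eq:edgeclt}
\sqrt{n/\sv}\,(\cE(\widehat\mu)-L_+)\Rightarrow\Phi\qquad\text{whenever }n\sv\to\infty .
\end{equation}
Theorem \ref{thm:key}(b) gives $\lambda_1-\cE(\widehat\mu)=o_\P(n^{-1/2})$, and Lemma \ref{lem:cond} gives \eqref{eq:clt}.\qed

\subsection{Proof of Theorem \ref{thm:vary}}

We quote the following result, which combines the main theorem of \cite{Yang} with \cite[Corollary III.3]{DY}. No condition on third moments is needed, because $D$ is diagonal.

\begin{theorem}[Yang; Ding and Yang]\label{thm:TW}
Let Assumption \ref{ass:data} hold, with the law of $\sqrt n\,x_{11}$ fixed. Let the weights $t_j\in[0,c^{-1}]$ be deterministic, with empirical law $\mu$, and put $E=\max\supp\rho_\mu$. Suppose that $\mu([0,c])\le1-c$, $1+l_\mu m_1(E)\ge c$ and $1+\sigma_1m_2(E)\ge c$. Then $\gamma(\mu)n^{2/3}(\lambda_1-E)\Rightarrow\mathrm{TW}$.
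\end{theorem}

By Lemma \ref{lem:edge} and \eqref{eq:curv}, these hypotheses hold for regular $\mu$. The conclusion holds along every sequence of regular weights, and hence uniformly for a given constant in \eqref{eq:regular}.

\emph{Parts (1) and (2).} The hypotheses say that $F$ is regular. As before, $\sv\asymp\Var(\xi^2)$, and \eqref{eq:lin} and \eqref{eq:edgeclt} hold. Lemma \ref{lem:perturb} gives $\gamma(\widehat\mu)=\gamma+o_\P(1)$. Conditioning on $D$, we obtain
\[
\gamma n^{2/3}(\lambda_1-\cE(\widehat\mu))\Rightarrow\mathrm{TW}.
\]
Both parts follow by comparing $n^{-2/3}$ with $\sqrt{\sv/n}$, and using Lemma \ref{lem:cond} for (1).

\emph{Part (3).} Let $\bar t=\E\xi^2$. By Lemma \ref{lem:perturb}(a,c), $\delta_{\bar t}$ is regular, so $\bar t\asymp1$. The same lemma and scaling give $\bar tE_+=L_++O(\sv)$ and $\gamma_0/\bar t=\gamma+O(\sv)$. Put
\[
\zeta_n=\gamma n^{2/3}(\lambda_1-L_+),\qquad\widehat\zeta_n=\gamma n^{2/3}(\bar t\,\widehat\lambda_1-L_+)=\gamma_0n^{2/3}(\widehat\lambda_1-E_+)+o_\P(1).
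\]
Both converge in law to TW. We claim that
\begin{equation}\label{eq:oneside}
\zeta_n\ge\widehat\zeta_n-o_\P(1).
\end{equation}

Choose $K\to\infty$ so slowly that $K^2\sv=o(n^{-2/3})$. For a small constant $c$, put
\[
\Delta_j=t_j-\bar t,\qquad\Delta_j'=\Delta_j\mathbf 1(K|\Delta_j|\le c),\qquad\widetilde t_j=\bar t-K\Delta_j' .
\]
Then $\E|\Delta_j-\Delta_j'|=O(K\sv)$. It follows that $\E(\widetilde t_j-\bar t)$ and $\E(\widetilde t_j-\bar t)^2$ are both $O(K^2\sv)$. Let $\widetilde\lambda_1$ be the largest eigenvalue of \eqref{eq:Q} with the weights $\widetilde t_j$. Lemma \ref{lem:perturb} and Theorem \ref{thm:TW} give $\widetilde\lambda_1=L_++O_\P(n^{-2/3})$.

Let $\mathbf v$ be a unit top eigenvector of $S$, and put $\pi_j=(\mathbf v^*\Sigma^{1/2}\bx_j)^2$, so that $\sum_j\pi_j=\widehat\lambda_1$. Using $\mathbf v$ as a test vector twice,
\[
\lambda_1\ge\bar t\,\widehat\lambda_1+\sum_j\Delta_j\pi_j,\qquad\widetilde\lambda_1\ge\bar t\,\widehat\lambda_1-K\sum_j\Delta_j'\pi_j .
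\]
The second inequality gives $\sum_j\Delta_j'\pi_j\ge-O_\P(n^{-2/3}/K)$. The $\pi_j$ are independent of $D$, so $\sum_j|\Delta_j-\Delta_j'|\pi_j=O_\P(K\sv)$. The first inequality now yields \eqref{eq:oneside}.

The bounded variable $\arctan\zeta_n-\arctan\widehat\zeta_n$ has mean tending to zero, since the two limit laws agree. By \eqref{eq:oneside}, its negative part tends to zero in $L^1$. So the variable itself tends to zero in $L^1$, and $\zeta_n-\widehat\zeta_n=o_\P(1)$ by tightness. As TW is continuous, the events $\{\zeta_n\le x\}$ and $\{\gamma_0n^{2/3}(\widehat\lambda_1-E_+)\le x\}$ differ with probability $o(1)$. The second event depends only on $X$, so conditioning on $X$ proves (3).\qed

\end{document}
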